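# Level tableaux and the $(q,t)$-symmetry of $\vec k$-Dyck paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Xin and Zhang on the $(q,t)$-symmetry of $\vec k$-Dyck paths, together with its converse. The polynomial attached to a partition with at least four parts is symmetric exactly when the parts differ by at most one, and it is then Schur positive. We also prove Schur positivity for all vectors $(k,a,\dots,a)$. The proof of the converse uses a version of the *deficit* of Le Mogne and Pons, read on a tableau built from the bounce path.

**Contents.** 1. Introduction. 2. Background. 3. Combinatorial interpretation of the bounce. 4. Schur positivity for almost equal steps. 5. Characterization of the symmetric cases. 6. Conclusion.

## 1. Introduction

In [XZ1], Xin and Zhang extend the *area*, *dinv* and *bounce* statistics to *$\vec k$-Dyck paths*, whose up steps have heights prescribed by a vector $\vec k$. Counting these paths by area and bounce gives a polynomial $C_{\vec k}(q,t)$. Summing over the rearrangements $\vec k$ of a partition $\lambda$ gives their generalized $(q,t)$-Catalan number $\mathcal C_\lambda(q,t)$. It is not always symmetric in $q$ and $t$. They conjecture that it is symmetric whenever the parts of $\lambda$ differ by at most one.

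When all parts are equal, $\mathcal C_\lambda$ is the higher $(q,t)$-Catalan number of [Loe], and its symmetry follows from [GH] and [Mel]. Xin and Zhang prove the symmetry for at most three parts [XZ1, XZ2], and the conjecture for four parts is treated in [Niu]. Beck et al. [BHH+] prove the symmetry of $C_{(k,a,a,a)}$ for $k\le a$ by polyhedral methods, and raise the case of $(k,a,\dots,a)$ in any length. The recent elementary proofs of symmetry in [Haw, BHLY] concern classical Dyck paths, and the symmetry of [Fan] involves a different statistic, the depth. As far as we know, the conjecture was open for five or more parts that are not all equal.

Our main results are Theorems 4.1 and 5.1. The first proves the conjecture, and the case $(k,a,\dots,a)$, in a stronger form: the first and last steps are arbitrary, and the polynomials are Schur positive. The second shows that no other partition with at least four parts gives a symmetric polynomial.

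For the converse, we use an idea of Le Mogne and Pons [LP]. For triangular Dyck paths, they label the cells of the ambient shape by a sweep and read on this tableau the *deficit*, the number of cells counted by neither statistic. The deficit is unchanged when the tableau is extended, which lets them compare different shapes. Our shapes are not triangular in general and our tableau depends on the path, but comparing deficits across shapes gives the obstruction to symmetry. For Schur positivity, grouping the paths by bounce path gives a formula that we identify with a character of $GL_2$.

The algebraic step borrows from several sources. Modules of alternating polynomials and their Koszul resolutions come from Haiman [Hai]. Hilbert series of spaces defined by vanishing conditions were computed by filtrations in [FS]. Closest to our argument, Cavey [Cav] finds the lowest terms of products of alternating polynomials in commuting variables. Diagonal ideals with one set of anticommuting variables appear in [GoH]. We use two such sets and a condition at the origin, and we prove what we need directly.

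Section 2 gives the definitions. Section 3 introduces level tableaux and the deficit. Schur positivity is proved in Section 4 and the converse in Section 5.

## 2. Background

We write $c^+=\max(c,0)$ and $[c]_x=1+x+\dots+x^{c-1}$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

### 2.1. Paths, area and bounce

**Definition 2.1** (From [XZ1]). Let $\vec k=(k_0,\dots,k_m)$ be a vector of positive integers. A *$\vec k$-Dyck path* has up steps of heights $k_0,\dots,k_m$, in this order, and down steps of height $1$. It starts and ends at height $0$ and never goes below. Its *area* is $r_0+\dots+r_m$, where $r_i$ is the starting height of up step $i$.

A path is thus a sequence with $r_0=0$ and $0\le r_{i+1}\le r_i+k_i$. Let $\ell_i=k_0+\dots+k_{i-1}$, and let $d_i=\ell_i-r_i$ be the number of down steps before up step $i$. We identify the path with the sub-partition $\mu=(d_m,\dots,d_1)$ of the *shape* $(\ell_m,\dots,\ell_1)$. *Row $i$* is the row of length $\ell_i$. The shape has size
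$$N(\vec k)=\sum_j (m-j)k_j .$$

**Definition 2.2** (From [XZ1]). The *levels* $b_0\le\dots\le b_m$ of a path are defined as follows. Put $b_i=0$ if $d_i=0$. Then, for $\rho=1,2,\dots$ in turn, let
$$h_\rho=\#\{j:\ b_j<\rho\le b_j+k_j\},\tag{1}$$
and put $b_i=\rho$ if $h_1+\dots+h_{\rho-1}<d_i\le h_1+\dots+h_\rho$. The *bounce* of the path is $b_0+\dots+b_m$.

Every up step receives a level: if $i$ were the first without one, the $h_\rho$ would add up to $\ell_i\ge d_i$, a contradiction. In the language of [XZ1], the $h_\rho$ are the horizontal runs of the bounce path, and the levels form the first row of the rank tableau.

### 2.2. The $(q,t)$-enumeration

We set
$$C_{\vec k}(q,t)=\sum_\mu q^{\operatorname{area}(\mu)}t^{\operatorname{bounce}(\mu)},\qquad \mathcal C_\lambda(q,t)=\sum_{\vec k}C_{\vec k}(q,t),$$
where the second sum runs over the distinct rearrangements of $\lambda$.

**Conjecture 1** (Xin and Zhang [XZ1]). *If $\lambda=((a+1)^s,a^{n-s})$, then $\mathcal C_\lambda(q,t)=\mathcal C_\lambda(t,q)$.*

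Neither statistic depends on $k_m$. We call $k_1,\dots,k_{m-1}$ the *inner entries* of $\vec k$. For $k\ge1$ and a partition $\nu$ with $m-1$ parts, we write
$$C_{k;\nu}=\sum C_{(k,k_1,\dots,k_{m-1},1)},$$
summed over the distinct rearrangements $(k_1,\dots,k_{m-1})$ of $\nu$. If $\lambda$ has at least two parts, sorting its rearrangements by their first and last entries gives
$$\mathcal C_\lambda=\sum_{(k,k')}C_{k;\,\lambda\setminus\{k,k'\}}.\tag{2}$$

A polynomial is *Schur positive* if it is a sum of Schur polynomials $s_{i,j}(q,t)=q^it^j+q^{i-1}t^{j+1}+\dots+q^jt^i$ with $i\ge j\ge0$. The character of a finite-dimensional polynomial representation of $GL_2(\mathbb C)$ is Schur positive.

### 2.3. Commutative algebra

We use the classical fact that $\mathbb C[y_1,\dots,y_m]$ is a free module over the invariants of any Young subgroup. We also use the following graded case of the acyclicity lemma.

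**Lemma 2.3** ([PS, Lemme 1.8]). *Let $0\to F^0\to\dots\to F^m\to0$ be a complex of finitely generated graded free modules over a positively graded polynomial ring in $m$ variables. If its cohomology has finite length, then the cohomology vanishes except at $F^m$.*

## 3. Combinatorial interpretation of the bounce

### 3.1. Level tableau and deficit

Let $\mathcal B$ be the set of integer sequences $b=(b_1,\dots,b_m)$ with $0\le b_1\le\dots\le b_m$. We always put $b_0=0$ and $|b|=\sum b_i$, and we define $h_\rho$ by (1).

**Definition 3.1.** The *level tableau* of $b\in\mathcal B$ is the filling of the shape whose row $i$ lists the multiset
$$\biguplus_{0\le j<i}\{b_j+1,\dots,b_j+k_j\}$$
in weakly increasing order. Let $\mu$ be a path with levels $b$. A cell of $\mu$ is a *deficit cell* if it has the same label as its left neighbor. The *deficit* $\operatorname{def}(\mu)$ is the number of deficit cells.

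For example, take $\vec k=(1,3,1,1)$ and $\mu=(4,2,0)$. Then $b=(0,1,2)$. In the tableau below, $\mu$ is in bold and the deficit cells are underlined.
$$\begin{array}{ccccc}1&&&&\\ \mathbf 1&\underline{\mathbf 1}&2&3&\\ \mathbf 1&\underline{\mathbf 1}&\mathbf 2&\underline{\mathbf 2}&3\end{array}$$
The area is $4$, the bounce is $3$ and the deficit is $3$. The next proposition is the analogue of the identity $|\lambda|=\operatorname{area}+\operatorname{sim}+\operatorname{def}$ of [LP].

**Proposition 3.2.** *A path $\mu$ has levels $b$ if and only if, in the level tableau of $b$, the last cell of $\mu$ in each row $i$ has label $b_i$. Here an empty row counts as label $0$. Moreover,*
$$N(\vec k)=\operatorname{area}(\mu)+\operatorname{bounce}(\mu)+\operatorname{def}(\mu).$$

*Proof.* If $1\le\rho\le b_i$, every $j$ with $b_j<\rho$ satisfies $j<i$. So the label $\rho$ appears $h_\rho$ times in row $i$, and the levels of $\mu$ satisfy the condition by Definition 2.2. Row $i$ depends only on $b_0,\dots,b_{i-1}$, so at most one sequence satisfies it.

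Row $i+1$ is obtained from row $i$ by adding the labels $b_i+1,\dots,b_i+k_i$, where $b_i$ is $0$ or a label of row $i$. By induction, the labels of each row form an interval starting at $1$. Hence row $i$ has $d_i-b_i$ deficit cells, and the identity follows. ∎

### 3.2. Explicit $(q,t)$-enumeration

For $b\in\mathcal B$, let $v_\rho$ be the number of $i\ge1$ with $b_i=\rho$, and let $(q)_b=\prod_{\rho\ge0}(1-q)\cdots(1-q^{v_\rho})$. Grouping the paths by tableau gives the following formula. For constant $\vec k$ it is a rewriting of a formula of [Loe].

**Proposition 3.3.** *We have*
$$C_{\vec k}(q,t)=\sum_{b\in\mathcal B}\frac{t^{|b|}}{(q)_b}\sum_{T\subseteq\{1,\dots,m\}}(-1)^{m-|T|}\,q^{\sum_{0\le j<i\le m}(k_j+[i\notin T]-b_i+b_j)^+}.$$

*Proof.* Fix $b$. The cells of row $i$ with label greater than $b_i$ lie outside every path with levels $b$. Their total number is
$$e=\sum_{0\le j<i\le m}(k_j-b_i+b_j)^+.$$
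By Proposition 3.2, it remains to choose how many cells with label $\rho$ lie outside $\mu$ in each of the $v_\rho$ rows of level $\rho\ge1$. These numbers form an arbitrary weakly decreasing sequence in $\{0,\dots,h_\rho-1\}$. Their generating function is
$$\prod_{c=0}^{v_\rho-1}\frac{1-q^{h_\rho+c}}{1-q^{c+1}},$$
which correctly vanishes if $h_\rho=0<v_\rho$.

Let $g_i=\#\{0\le j<i:\ b_i\le b_j+k_j\}$. On the rows of level $\rho\ge1$, it takes the values $h_\rho,\dots,h_\rho+v_\rho-1$. On the rows of level $0$, it takes the values $1,\dots,v_0$. So the paths with levels $b$ contribute
$$t^{|b|}\,q^e\prod_{i=1}^m(1-q^{g_i})\big/(q)_b.$$
We expand the product and use $(c+1)^+=c^++[c\ge0]$. ∎

### 3.3. Deficit of sparse paths

We say that a path is *sparse* if $r_i+r_{i+1}\le k_i$ for all $0\le i<m$. The deficit of such a path depends only on $r$, and not on the shape.

**Lemma 3.4.** *A sparse path has deficit $\sum_i(m-i)r_i$.*

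*Proof.* We show by induction that the cells of row $i$ outside $\mu$ have labels $b_i+1,\dots,b_i+r_i$. This is clear for the empty row $0$.

Suppose it holds for row $i$. Row $i+1$ starts with the same $d_i$ labels. It continues with $b_i+1,\dots,b_i+r_i$ twice each, and then $b_i+r_i+1,\dots,b_i+k_i$ once each. As $r_{i+1}\le k_i-r_i$, the cells outside $\mu$ all belong to this last group. This proves the claim. It also shows that row $i+1$ has $r_i$ more deficit cells than row $i$, which gives the formula. ∎

## 4. Schur positivity for almost equal steps

This section is devoted to the following theorem.

**Theorem 4.1.** *Let $k\ge1$ and let $\nu$ be a partition whose parts differ by at most one. Then $C_{k;\nu}(q,t)$ is symmetric and Schur positive.*

Using (2) for the first statement, and a constant $\nu$ for the second, we get the following.

**Corollary 4.2.** *Conjecture 1 holds, and its polynomials are Schur positive. For all $k,a\ge1$, the polynomial $C_{(k,a,\dots,a)}$ is symmetric and Schur positive.*

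For example, the $48$ paths for $\vec k=(3,1,1,1)$ give
$$C_{\vec k}=s_{12}+s_{10,1}+(s_{9,1}+s_{8,2}+s_{7,3})+s_{6,3},$$
where the four groups correspond to the deficits $0,1,2,3$.

### 4.1. A space of polynomials

Fix $m,a,k\ge1$, and put $A=a+2$ and $K=k+1$. Let $R$ be the $\mathbb C$-algebra of polynomials in commuting variables $x_i,y_i$ and anticommuting variables $\xi_i,\theta_i$, for $1\le i\le m$. The group $\mathfrak S_m$ permutes the indices, and $GL_2$ acts on each pair $(x_i,y_i)$. Consider the ideals
$$P_{ij}=(x_i-x_j,\ y_i-y_j,\ \xi_i-\xi_j,\ \theta_i-\theta_j),\qquad Q_i=(x_i,y_i,\theta_i).$$

**Definition 4.3.** Let $W$ be the space of $f\in R$ that lie in every $P_{ij}^A$ ($i\neq j$) and every $Q_i^K$, and that satisfy $\sigma f=\operatorname{sgn}(\sigma)^Af$ for all $\sigma\in\mathfrak S_m$.

This space is stable under $GL_2$, and it is a module over $\Lambda=\mathbb C[y]^{\mathfrak S_m}$. In Hilbert series, the variables $t,q,z,u$ record the degrees in $x,y,\xi,\theta$ respectively.

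For $b\in\mathcal B$ and $S,T\subseteq\{1,\dots,m\}$, we define
$$\pi^b_{S,T}=\prod_{i=1}^m y_i^{(K-b_i-[i\in T])^+}\prod_{1\le j<i\le m}(y_i-y_j)^{(A-b_i+b_j-[j\in S]-[i\in T])^+}.$$
Its degree is the exponent of $q$ in Proposition 3.3 for the vector $\vec k(S)$ given by $k_0=k$ and $k_j=a+1-[j\in S]$ for $j\geq 1$.

**Proposition 4.4.** *The part of $W$ of any given degree in $x$ and in $\theta$ is a free $\Lambda$-module of finite rank, and*
$$\operatorname{Hilb}(W)=\sum_{b\in\mathcal B}\frac{t^{|b|}}{(q)_b}\sum_{S,T}z^{|S|}u^{|T|}q^{\deg\pi^b_{S,T}}.$$

### 4.2. Lowest terms

We prove the proposition through four lemmas, in which $b\in\mathcal B$ is fixed.

Let $\bar R$ be the subalgebra of $R$ generated by the variables $y,\xi,\theta$. Let $\bar P_{ij}$ and $\bar Q_i$ be the ideals of $\bar R$ obtained by dropping the first generator of $P_{ij}$ and $Q_i$. A nonpositive power of an ideal is the whole ring. Let $\mathfrak S_b$ be the stabilizer of $b$, and $\Lambda_b=\mathbb C[y]^{\mathfrak S_b}$.

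We write $f=\sum_c x^cf_c$ with $f_c\in\bar R$, and we order the exponents $c$ lexicographically. Define
$$I_b=\{f_b:\ f\in W,\ f_c=0\text{ for all }c<b\},\qquad V_b=\bigcap_{j<i}\bar P_{ij}^{\,A-b_i+b_j}\cap\bigcap_i\bar Q_i^{\,K-b_i}.$$

**Lemma 4.5.** *We have $I_b\subseteq V_b$.*

*Proof.* Take $f$ as in the definition of $I_b$. Since $Q_i^K$ is a monomial ideal, $f_b\in\bar Q_i^{K-b_i}$.

Now fix $j<i$. Let $g$ be the part of $f$ that has degree $b_l$ in $x_l$ for each $l\ne i,j$, and total degree $b_i+b_j$ in $x_i,x_j$. The ideal $P_{ij}$ is homogeneous for these degrees, so $g\in P_{ij}^A$.

Every exponent $c$ of $g$ has $c_j\ge b_j$, as otherwise $c<b$. Exchanging $i$ and $j$ shows that also $c_i\ge b_j$. Hence $g$ is a monomial in $x$ times a form $g'$ of degree $b_i-b_j$ in $x_i,x_j$, and $f_b$ is a coefficient of $g'$.

The quotient $R/P_{ij}^A$ is free over each ring $\mathbb C[x_l]$, so $g'\in P_{ij}^A$. As $g'$ has degree $b_i-b_j$ in $x$, its coefficients lie in $\bar P_{ij}^{A-b_i+b_j}$. ∎

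We write $\xi_S\theta_T$ for the monomials in the anticommuting variables. The *weight* of such a monomial is $\sum_{j\in S}j-\sum_{i\in T}i$.

**Lemma 4.6.** *Let $g=\sum g_{S,T}(y)\,\xi_S\theta_T\in V_b$. If $\xi_S\theta_T$ has minimal weight among the monomials of $g$, then $\pi^b_{S,T}$ divides $g_{S,T}$.*

*Proof.* The required power of $y_i$ divides $g_{S,T}$ because $g\in\bar Q_i^{K-b_i}$.

For $j<i$, substitute $\xi_j=\xi_i+\xi'$ and $\theta_i=\theta_j+\theta'$, so that $\bar P_{ij}=(y_i-y_j,\xi',\theta')$. Consider the monomial obtained from $\xi_S\theta_T$ by renaming $\xi_j$ as $\xi'$ and $\theta_i$ as $\theta'$. It has degree $[j\in S]+[i\in T]$ in $\xi',\theta'$. So its coefficient in $g$ is divisible by the required power of $y_i-y_j$.

This coefficient equals $g_{S,T}$. Indeed, any other contribution comes from replacing $i$ by $j$ in $S$, or $j$ by $i$ in $T$, or both, and these changes lower the weight. The linear forms $y_i$ and $y_i-y_j$ are pairwise coprime, so the lemma follows. ∎

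We now construct elements of $I_b$. For $\rho\in\mathbb Z$, define a *window* and an exponent by
$$X_\rho=\{i\ge1:\ \rho\le b_i\le\rho+A-1\},\qquad e_\rho=\lfloor (K-\rho)/A\rfloor .$$
Let $\operatorname{Alt}_\rho$ be the space of elements of $\bar R$ that involve only indices from $X_\rho$, are alternating under the permutations of $X_\rho$, and lie in $\bar Q_i^{e_\rho}$ for all $i\in X_\rho$. For an empty window it is $\mathbb C$. Let $I'_b$ be the span of the products $\prod_\rho g_\rho$ over the nonempty windows, with $g_\rho\in\operatorname{Alt}_\rho$.

**Lemma 4.7.** *The space $I'_b$ is a $\Lambda_b$-module contained in $I_b$.*

*Proof.* The space $I'_b$ is stable under multiplication by the power sums $\sum_{i\in X_\rho}y_i^e$. By induction on $\rho$, each sum $\sum_{b_i=\rho}y_i^e$ is a linear combination of these, because $X_{\rho-A+1}$ consists of level $\rho$ and some lower levels. These sums generate $\Lambda_b$, which proves the first claim.

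For $0\le p<A$, let
$$b^{(p)}_i=\lfloor(b_i+p)/A\rfloor,\qquad K^{(p)}=\lfloor(K+p)/A\rfloor.$$
Then $\sum_p b^{(p)}=b$ and $\sum_pK^{(p)}=K$. The set where $b^{(p)}$ takes the value $c$ is the window $X_{cA-p}$, and $c+e_{cA-p}=K^{(p)}$.

Given homogeneous $g_\rho\in\operatorname{Alt}_\rho$, put
$$F_p=\sum_{\sigma\in\mathfrak S_m/\mathfrak S_{b^{(p)}}}\operatorname{sgn}(\sigma)\,\sigma\Big(x^{b^{(p)}}\prod_{\rho\equiv-p \bmod A}g_\rho\Big).$$
This element lies in every $Q_i^{K^{(p)}}$. It is alternating, and the transposition $(i\,j)$ acts trivially modulo $P_{ij}$, so it also lies in every $P_{ij}$. Hence $F_0\cdots F_{A-1}\in W$.

Each $b^{(p)}$ is weakly increasing, so it is the smallest of its rearrangements. Thus $F_0\cdots F_{A-1}$ has no exponent below $b$, and its coefficient of $x^b$ is $\pm\prod_\rho g_\rho$. ∎

**Lemma 4.8.** *For all $S$ and $T$, the module $\mathbb C[y]\,I'_b$ contains a homogeneous element*
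$$G_{S,T}=\pm\,\pi^b_{S,T}\,\xi_S\theta_T+(\text{terms of larger weight}).$$

*Proof.* We distribute $S$ and $T$ among the windows by setting
$$S_\rho=\{j\in S:\ b_j=\rho\},\qquad T_\rho=\{i\in T:\ b_i=\rho+A-1\}.$$
As $A\ge2$, every element of $S_\rho$ is smaller than every element of $T_\rho$.

**One window.** Write $X=X_\rho$, and let $\Delta$ denote the Vandermonde product. Let $\varphi$ and $\psi$ be symmetric polynomials in $|S_\rho|$ and $|T_\rho|$ variables. Consider
$$G_\rho=\sum_{S',T'}\pm\,\varphi(y_{S'})\,\psi(y_{T'})\,\Delta(y_{X\setminus(S'\cup T')})\prod_{i\in X}y_i^{(e_\rho-[i\in T'])^+}\ \xi_{S'}\theta_{T'},$$
summed over disjoint $S',T'\subseteq X$ of sizes $|S_\rho|$ and $|T_\rho|$. Each term is alternating under the stabilizer of $(S',T')$. So the signs can be chosen, independently of $\varphi$ and $\psi$, to make $G_\rho\in\operatorname{Alt}_\rho$. By linearity, $G_\rho\in\mathbb C[y]\operatorname{Alt}_\rho$ when $\varphi$ and $\psi$ have coefficients in $\mathbb C[y]$.

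We choose the factorial Schur polynomials (see [MS])
$$\varphi(Y)=\frac{\det\big(\prod_{l\in X,\,l<i}(Y_c-y_l)\big)_{i\in S_\rho,\,c}}{\Delta(Y)},\qquad \psi(Y)=\frac{\det\big(\prod_{l\in X,\,l>j}(Y_c-y_l)\big)_{j\in T_\rho,\,c}}{\Delta(Y)} .$$
If $\varphi(y_{S'})\neq0$, there is a bijection $S_\rho\to S'$ that weakly increases each element. If $\psi(y_{T'})\ne0$, there is a bijection $T_\rho\to T'$ that weakly decreases each element. So all terms of $G_\rho$ other than $\xi_{S_\rho}\theta_{T_\rho}$ have larger weight.

At $(S_\rho,T_\rho)$ both matrices are triangular. Up to sign, the three factors $\varphi$, $\psi$ and $\Delta$ are then the products of $y_i-y_j$ over the pairs $j<i$ of $X$ such that, respectively:

- $j\notin S_\rho$ and $i\in S_\rho$;
- $j\in T_\rho$ and $i\notin T_\rho$;
- $i,j\notin S_\rho\cup T_\rho$.

Since $S_\rho$ precedes $T_\rho$, these cases partition the pairs with $j\notin S_\rho$ and $i\notin T_\rho$.

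**The product.** Let $G_{S,T}=\prod_\rho G_\rho$. Its only term of minimal weight is a multiple of $\xi_S\theta_T$. We compute the coefficient.

For $j<i$, the factor $y_i-y_j$ appears once for each $\rho$ with $b_i-A+1\le\rho\le b_j$, except that $\rho=b_j$ is excluded if $j\in S$, and $\rho=b_i-A+1$ is excluded if $i\in T$. Its exponent is therefore $(A-b_i+b_j-[j\in S]-[i\in T])^+$.

Let $D=K-b_i$. The windows containing $i$ have exponents $\lfloor(D+p)/A\rfloor$ for $0\le p<A$, and their positive parts add up to $D^+$. If $i\in T$, then $i\in T_\rho$ for the window with $p=A-1$, whose exponent is positive exactly when $D>0$. So $y_i$ has exponent $(D-[i\in T])^+$. The coefficient is thus $\pm\pi^b_{S,T}$. ∎

*Proof of Proposition 4.4.* By Lemmas 4.5 and 4.7, the $G_{S,T}$ lie in the $\mathbb C[y]$-module $V_b$. They are independent by triangularity. They span $V_b$, because Lemma 4.6 lets us cancel the terms of minimal weight of any element, and there are finitely many weights. So $V_b=\mathbb C[y]\,I'_b$, and this module is free with basis $(G_{S,T})$.

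Every element of $I_b$ transforms under $\mathfrak S_b$ by $\operatorname{sgn}^A$. Write it as a $\mathbb C[y]$-combination of elements of $I'_b$, and average over $\mathfrak S_b$ with this sign. This gives $I_b\subseteq\Lambda_bI'_b$, so $I_b=I'_b$.

Let $(\varphi_s)$ be a homogeneous basis of $\mathbb C[y]$ over $\Lambda_b$. Then $V_b=\sum_s\varphi_sI_b$, and we claim that this sum is direct. A relation $\sum_s\varphi_sg_s=0$ with $g_s\in I_b$ gives $\sum_s\sigma(\varphi_s)g_s=0$ for all $\sigma\in\mathfrak S_b$. The matrix $(\sigma(\varphi_s))$ is nonsingular, because $(\varphi_s)$ is a basis of a Galois extension with group $\mathfrak S_b$. So all $g_s$ vanish.

It follows that
$$\operatorname{Hilb}(I_b)=\operatorname{Hilb}(V_b)\,\frac{(1-q)^m}{(q)_b}=\frac1{(q)_b}\sum_{S,T}z^{|S|}u^{|T|}q^{\deg\pi^b_{S,T}}.$$
Moreover, each $\theta$-degree of $I_b$ is a graded direct summand of the free $\Lambda$-module $V_b$, so it is free of finite rank.

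Finally, the smallest exponent of a nonzero element of $W$ is weakly increasing, by symmetry. So the part of $W$ of degree $n$ in $x$ has a finite filtration by graded $\Lambda$-modules, whose quotients are the $I_b$ with $|b|=n$. Both statements follow. ∎

### 4.3. Proof of the conjecture

*Proof of Theorem 4.1.* Choose $a$ and $m$ so that $\nu$ has $m-1$ parts, all in $\{a,a+1\}$. Let $W^j$ be the part of $W$ of degree $j$ in $\theta$. Multiplication by $\omega=\theta_1+\dots+\theta_m$ gives a complex of $GL_2$-modules
$$0\to W^0\to W^1\to\dots\to W^m\to0 .$$

For $e\ge1$, the odd derivation $\iota_e=\sum_iy_i^e\,\partial/\partial\theta_i$ commutes with $\mathfrak S_m$ and preserves $P_{ij}$ and $Q_i$. So it preserves $W$. We have
$$\iota_e\omega+\omega\iota_e=y_1^e+\dots+y_m^e .$$
Hence all power sums in $y$ annihilate the cohomology, which therefore has finite length over $\Lambda$ in each $x$-degree.

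By Proposition 4.4 and Lemma 2.3, the only cohomology is $H=W^m/\omega W^{m-1}$. Its Hilbert series is $(-1)^m\operatorname{Hilb}(W)$ at $u=-1$. By Propositions 3.3 and 4.4,
$$\operatorname{Hilb}(H)=\sum_{S\subseteq\{1,\dots,m\}}z^{|S|}C_{\vec k(S)}=(1+z)\sum_{s=0}^{m-1}z^s\,C_{k;\,((a+1)^{m-1-s},\,a^s)} .$$
The second equality holds because $C_{\vec k}$ does not depend on $k_m$. In particular, $H$ is finite dimensional.

It remains to remove the factor $1+z$. Let $\Xi$ be multiplication by $\xi_1+\dots+\xi_m$, and let $\partial=\sum_i\partial/\partial\xi_i$. Both operators preserve $W$, anticommute with $\omega$ and commute with $GL_2$. So they act on $H$, where $\Xi^2=0$ and $\Xi\partial+\partial\Xi=m$. The kernel of $\Xi$ is therefore its image, and
$$\operatorname{Hilb}(H)=(1+z)\operatorname{Hilb}(H/\Xi H).$$
Thus $C_{k;\nu}$ is the character of the polynomial $GL_2$-module formed by one $\xi$-degree of $H/\Xi H$. ∎

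## 5. Characterization of the symmetric cases

**Theorem 5.1.**

1. *The polynomial $C_{k;\nu}$ is symmetric if and only if the parts of $\nu$ differ by at most one.*
2. *The polynomial $\mathcal C_\lambda$ is symmetric if and only if $\lambda$ has at most three parts or its parts differ by at most one.*
3. *If $m\ge2$ and $k_{m-1}\ge2$, then $C_{\vec k}$ is symmetric if and only if the inner entries of $\vec k$ are all equal.*

### 5.1. Comparing deficits across shapes

Let $m\ge2$ and $a\ge1$, and suppose that all inner entries of $\vec k$ are at least $a$. Define
$$\alpha_{\vec k}(x)=\sum_{\operatorname{area}(\mu)=a+1}x^{\operatorname{def}(\mu)},\qquad \beta_{\vec k}(x)=\sum_{\operatorname{bounce}(\mu)=a+1}x^{\operatorname{def}(\mu)},\qquad E_{\vec k}=\alpha_{\vec k}-\beta_{\vec k}.$$
By Proposition 3.2, the coefficient of $t^{a+1}$ in $C_{\vec k}(t,q)-C_{\vec k}(q,t)$ is
$$q^{N(\vec k)-a-1}E_{\vec k}(1/q).\tag{3}$$

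Let $J$ be the set of indices $1\le i\le m-1$ with $k_i=a$. Put $p=|J|$, $l_i=m-1-i$ and $w_i=\min(k_{i-1},a+1)$.

**Proposition 5.2.** *We have*
$$E_{\vec k}(x)=\sum_{i\in J}\Big(x^{al_i}[w_i]_x-x^{(a+1)l_i}[w_i+1]_x\Big)+x^{(m-2)a+m-1-p+w_1}[p]_x .\tag{4}$$

*Proof.* We compare $\vec k$ with $\vec k^\circ=(k_0,a+1,\dots,a+1)$. By Theorem 4.1, $E_{\vec k^\circ}=0$.

**Paths of area $a+1$.** For $\vec k^\circ$, these are all the nonnegative sequences $r$ with sum $a+1$, $r_0=0$ and $r_1\le k_0$. They are all sparse, and they include every $\vec k$-Dyck path of this area. By Lemma 3.4, those that are also sparse for $\vec k$ have the same deficit in both shapes.

Each remaining sequence has $r_i=c$ and $r_{i+1}=a+1-c$ for some $i\in J$, with all other entries zero. Call this sequence $(i,c)$. If $c>w_i$, then $i-1\in J$ and $c=a+1$, so the sequence is also $(i-1,0)$. Hence the remaining sequences are listed exactly once by the pairs with $i\in J$ and $0\le c\le w_i$. For $\vec k^\circ$, the sequence $(i,c)$ has deficit $c+(a+1)l_i$.

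For $\vec k$, the sequence $(i,0)$ is not a path, while $(i,c)$ is a path for $1\le c\le w_i$. We count its deficit cells.

- The rows up to $i$ have none.
- In row $i+1$, the labels above $b_i$ are $b_i+1,\dots,b_i+c$ and $b_i+1,\dots,b_i+a$. The first $2c-1$ of these cells lie in $\mu$. This gives $c-1$ deficit cells and $b_{i+1}=b_i+c$.
- Each of the $l_i$ later rows lies entirely in $\mu$. In such a row, the labels $b_i+1,\dots,b_i+a$ appear twice and the others once, so there are $a$ deficit cells.

The deficit is thus $c-1+al_i$. So $\alpha_{\vec k}-\alpha_{\vec k^\circ}$ is the sum over $J$ in (4).

**Paths of bounce $a+1$.** Their deficit is $|\mu|-a-1$. If all levels are at most $a$, the numbers $h_1,\dots,h_{b_m}$ are the same for $\vec k$ and $\vec k^\circ$, and so are the partitions $\mu$ with these levels.

The only other case is $b=(0,\dots,0,a+1)$. Then $\mu$ has a single row, whose length satisfies
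$$(m-1)a+\min(k_0,a)<d_m\le(m-1)(a+1)+w_1-p .$$
For $\vec k^\circ$ the upper bound is larger by $p$. So $\beta_{\vec k^\circ}-\beta_{\vec k}$ is the last term of (4). ∎

For example, with $a=1$ we find $E_{(1,1,3,1)}=x-x^2$ and $E_{(1,3,1,1)}=x^3-x^2$. The two shapes have sizes $8$ and $10$, so the terms (3) add up to $-q^4(q-1)^2$. We now show that this sign is general.

### 5.2. Summing over rearrangements

**Proposition 5.3.** *Let $\nu$ be a nonempty partition with all parts at least $a$. Let $D(q)$ be the coefficient of $t^{a+1}$ in $C_{k;\nu}(t,q)-C_{k;\nu}(q,t)$. If $\nu$ has a part equal to $a$ and a part at least $a+2$, then*
$$\lim_{q\to1}D(q)/(q-1)^2<0 .$$
*Otherwise $D=0$.*

*Proof.* If no part is at least $a+2$, then $D=0$ by Theorem 4.1. If no part equals $a$, then $D=0$ by (4). We now assume that both kinds of parts occur. With $M=m-1$, we then have $1\le p\le M-1$.

**Reduction to a covariance.** Let the inner entries of $\vec k$ be a uniformly random rearrangement of $\nu$. Then $J$ is a uniformly random $p$-subset of $\{1,\dots,M\}$. Let $\vec k'$ be obtained by lowering to $a+1$ every inner entry greater than $a+1$. Write $N=N(\vec k)$, $N'=N(\vec k')$ and $E=E_{\vec k}$.

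By (4), $E$ depends only on $J$, it equals $E_{\vec k'}$, and $E(1)=0$. Theorem 4.1 applied to the vectors $\vec k'$ gives
$$\mathbb E\big[q^{N'}E(1/q)\big]=0 .$$
Differentiating at $q=1$, we get $\mathbb E[E'(1)]=0$. Moreover, up to a positive constant and a power of $q$, the polynomial $D$ equals
$$\mathbb E\big[(q^N-q^{N'})E(1/q)\big].$$
So the limit exists and has the sign of $-\mathbb E[(N-N')E'(1)]$.

Let $\chi_i=[i\in J]$ and $X=\sum_{i\in J}(m-i)$. Let $\delta>0$ be the mean of $\nu_j-a-1$ over the parts $\nu_j>a$. Given $J$, the expectation of $N-N'$ is $\delta\big(\binom m2-X\big)$. So the limit has the sign of $\operatorname{Cov}(X,E'(1))$.

**Computation.** Differentiating (4) shows that $E'(1)$ is a constant minus
$$Y=\sum_{i\in J}(w_i+a+1)(m-i)=2(a+1)X-(a+1-w_1)M\chi_1-Z,$$
where $Z=\sum_{i=2}^M(m-i)\chi_{i-1}\chi_i$. Here we used $w_i=a+1-\chi_{i-1}$ for $i\ge2$.

Put $\kappa=\frac{p(M-p)}{M(M-1)}$. Conditioning on one or two elements of $J$ gives
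$$\operatorname{Cov}(X,\chi_i)=\kappa\Big(\frac m2-i\Big),\qquad \operatorname{Cov}(X,\chi_{i-1}\chi_i)=\kappa\,\frac{p-1}{M-2}\,(m+1-2i).$$
The second expression is read as $0$ when $M=2$. Summing, we obtain
$$\operatorname{Var}X=\frac{p(M-p)(M+1)}{12},\qquad \operatorname{Cov}(X,M\chi_1)=\frac{p(M-p)}2,\qquad \operatorname{Cov}(X,Z)=\frac{p(M-p)(p-1)}6 .$$
Therefore
$$\operatorname{Cov}(X,Y)=\frac{p(M-p)}6\Big((a+1)(M-2)-(p-1)+3w_1\Big).$$
This is positive, since $p-1\le M-2$ and $w_1\ge1$. Hence $\operatorname{Cov}(X,E'(1))<0$. ∎

*Proof of Theorem 5.1.* The conditions are sufficient by Theorem 4.1 and (2). Indeed, a vector of length two or three has at most one inner entry, and $\mathcal C_\lambda=1$ if $\lambda$ has one part. We show that they are necessary.

**Part 1.** Apply Proposition 5.3 with $a$ the smallest part of $\nu$.

**Part 2.** Let $\lambda$ have at least four parts, with smallest part $a$ and largest part at least $a+2$. Apply Proposition 5.3, with this same $a$, to every term of (2). All the limits are nonpositive. At least one is negative, since we can remove two parts of $\lambda$ and keep a smallest and a largest one. So $\mathcal C_\lambda$ is not symmetric.

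**Part 3.** Suppose that the inner entries are not all equal, and let $a$ be the smallest one. Then $1\le p\le m-2$. By (3), it suffices to show that $E_{\vec k}\ne0$.

If $m-1\notin J$, then $l=\min_{i\in J}l_i\ge1$. The monomial $x^{al}$ appears with a positive sign in (4), and all negative terms have degree at least $(a+1)l$. So $E_{\vec k}\neq0$.

If $m-1\in J$, then $a\ge2$. Let $c\le m-2$ be the length of the final run of $a$'s among the inner entries. This run contributes
$$[ac+1]_x-[(a+1)c+1]_x=-x^{ac+1}[c]_x$$
to (4). The other elements of $J$ contribute in degree at least $a(c+1)\ge ac+2$. The last term of (4) also starts in degree at least $ac+2$. So $x^{ac+1}$ has coefficient $-1$. ∎

## 6. Conclusion

Theorems 4.1 and 5.1 settle the conjecture of Xin and Zhang and decide the symmetry of $\mathcal C_\lambda$ for every partition. They also show that $\mathcal C_\lambda$ is Schur positive as soon as it is symmetric.

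Two questions remain. Our proof does not give an explicit involution exchanging area and bounce. For a single vector $\vec k$, we have not classified the case where $k_{m-1}=1$ and the inner entries are not all equal. There the polynomial (4) can vanish, as it does for $(1,1,2,1,1)$, so a finer comparison of deficits is needed.
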